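\documentclass[journal,draftclsnofoot,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,cite}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{example}{Example}[section]

\newcommand{\F}{\mathbb{F}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\eqdef}{\triangleq}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\bg}{\mathbf{g}}
\newcommand{\br}{\mathbf{r}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\bw}{\mathbf{w}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\bz}{\mathbf{z}}
\newcommand{\bOne}{\mathbf{1}}
\newcommand{\Zero}{\mathbf{0}}
\newcommand{\In}{\mathrm{In}}
\newcommand{\Out}{\mathrm{Out}}
\newcommand{\head}{\mathrm{head}}
\newcommand{\Rank}{\mathrm{Rank}}
\newcommand{\mincut}{\textup{min-cut}}
\newcommand{\spn}[1]{\langle #1\rangle}

\begin{document}

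\title{A Short Proof That Linear Network Codes Attain the Singleton-Like Bound for the Sum and Identity Functions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider a sink node that must compute a function of several source messages over a directed acyclic network with erroneous links. Wei, Xu and Ge proved that, for the sum function and for the identity function, scalar linear codes attain the Singleton-like bound on the minimum distance. We give a short proof of both results. Starting at the sink, we label each link with a vector in general position, which describes what the sink sees of a symbol injected on that link. A few lines show that a set of links either spans the whole space or has a small cut, and both results follow from this fact. One further lemma recovers the field size in their theorem on the identity function. The proof uses only elementary linear algebra. In particular, it needs neither edge-disjoint paths nor the multicast theorem.
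\end{abstract}

\begin{IEEEkeywords}
Linear network coding, network function computation, error correction, Singleton bound, generic network codes
\end{IEEEkeywords}

\section{Introduction}
In linear network coding, each node forwards linear combinations of the symbols that reach it. Li et al. \cite{LYC03} proved that such codes multicast at the min-cut rate, and Koetter and M\'edard \cite{KM03} recast the problem in terms of transfer matrices. Jaggi et al. \cite{Jag05} gave an efficient construction, which moves a basis along edge-disjoint paths toward each receiver.

The study of link errors was begun by Cai and Yeung \cite{YC06,CY06}. For one source, codes meeting the network Singleton bound were constructed in \cite{CY06,Mat07,Zha08,YYN11,GFZ13}, and the required field size was reduced in \cite{GY21}. For several sources, Dikaliotis et al. \cite{Dik11} determined the capacity region using codes on long packets.

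In robust function computation, the sink wants only a function $f(\bx)=\bx\cdot T$ of the source messages. Wei, Xu and Ge defined a minimum distance for this problem and proved a Singleton-like bound \cite{WXG23}. The main result of their subsequent paper \cite{WXG24} is that scalar linear codes attain this bound in every directed acyclic network when $f$ is the sum or the identity. More recently, Zhou and Fu \cite{ZF26} sharpened the upper bounds for general $T$ and showed that their capacity bounds are tight for invertible $T$.

The two target functions are handled by different methods in \cite{WXG24}. For the sum, a multicast code is transposed, and the source encoders are found by estimating Gaussian coefficients. The proof for the identity is much longer. It expresses the rank of an error pattern as a minimum cut, and obtains a system of edge-disjoint paths for every pattern from Menger's theorem. It then builds the extended global encoding vectors from the sources to the sink, keeping track of a moving cut for each pattern, three truncations of each vector and four kinds of spans.

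Those vectors are columns: each records how one link depends on all messages and all errors. We construct the rows instead. A row records the effect of one message symbol or one error on the sink. Rows of the two kinds satisfy the same recursion and lie in the same space, so nothing has to be truncated or stored for each pattern. The proof is organized as follows.
\begin{enumerate}
\item In Section~\ref{sec:label}, we choose vectors in general position, from the sink backwards. Every set of links without a small cut then spans the whole space. A separate lemma, needed only for the explicit field sizes, brings the vectors down to a small field.
\item In Sections~\ref{sec:sum} and~\ref{sec:id}, we apply this to two families of sets. The first gives \cite[Theorem~IV.1]{WXG24} for the sum, now with an explicit field size. The second gives \cite[Theorem~V.1]{WXG24} for the identity, with the field size stated there.
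\item In Section~\ref{sec:cap}, we deduce the capacity bounds of \cite[Theorem~VI.1]{WXG24}.
\end{enumerate}

Several ingredients have earlier sources. Reversing a linear code is an idea of \cite{KEHM04}, which \cite{WXG24} applies to the sum. Our rule for choosing vectors is that of the generic codes of \cite{LYC03}, run on the reverse network. The statement of Lemma~\ref{lem:generic} is known for generic codes \cite{TYHC11,GF13} and, in matroid language, for gammoids \cite{Mas72}. Lemma~\ref{lem:small} is a form of the multicast theorem of \cite{Jag05}, and its proof adapts the determinant method of \cite{KM03,HKM05}. The two-stage plan for the sum and the cut count for the identity come from \cite{WXG24}. Our contribution is the reduction of both theorems to one spanning statement, together with a direct proof of that statement. No cited result is assumed below.

\section{Preliminary}\label{sec:prelim}

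\subsection{Networks and linear codes}
A \emph{network} $\cN$ is a finite directed acyclic multigraph with link set $\cE$, source nodes $\sigma_1,\ldots,\sigma_s$ and a further node $\gamma$, the sink. No link of $\cE$ enters a source, and $\gamma$ can be reached from every node. We write $\In(v)$ and $\Out(v)$ for the links entering and leaving a node $v$, and $\head(e)$ for the node that a link $e$ enters. For $C\subseteq\cE$, let $I_C$ be the set of sources that cannot reach $\gamma$ without using a link of $C$. We call $C$ a \emph{cut} if $I_C\neq\varnothing$, and denote the set of cuts by $\Lambda(\cN)$.

Fix a positive integer $k$. The source $\sigma_i$ holds $k$ symbols $x_{i1},\ldots,x_{ik}\in\F_q$. We imagine that $x_{ij}$ enters $\sigma_i$ from outside the network on a \emph{message link} $(i,j)$. Let $M$ be the set of these $sk$ links, so that the message vector $\bx\in\F_q^{sk}$ is indexed by $M$. Errors occur only on $\cE$. For $X,C\subseteq\cE\cup M$, we say that $C$ \emph{separates} $X$ if every path that starts with a link of $X$ and ends at $\gamma$ contains a link of $C$. The least size of such a $C$ is denoted by $\mincut(X,\gamma)$. By acyclicity, we can fix an order on $\cE\cup M$ in which each link $e$ comes after all links of $\Out(\head(e))$. The words ``earlier'' and ``later'' refer to this order.

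A (scalar) \emph{linear network code} $\cC$ consists of coefficients $k_{e,d}\in\F_q$, for $e\in\cE\cup M$ and $d\in\Out(\head(e))$. A link $d\in\cE$ delivers the symbol $u_d=\sum_e u_ek_{e,d}+z_d$, where $z_d$ is the error on $d$ and $u_{(i,j)}=x_{ij}$. The sink therefore receives
\[
\bx F+\bz G=\sum_{e\in M}x_e\br_e+\sum_{e\in\cE}z_e\br_e\ \in\F_q^{|\In(\gamma)|},
\]
where the row $\br_e$ of $F$ or $G$ is the response to a unit symbol injected on $e$. The rows indexed by $\In(\gamma)$ are the unit vectors. A unit symbol on any other link $e$ puts $k_{e,d}$ on each following link $d$, and so
\begin{equation}\label{eq:rec}
\br_e=\sum_{d\in\Out(\head(e))}k_{e,d}\,\br_d\qquad\text{if }\head(e)\neq\gamma.
\end{equation}

\subsection{Minimum distance and the Singleton-like bound}
Let $f(\bx)=\bx\cdot T$, where $T\in\F_q^{s\times l}$ has no zero row. The sum corresponds to the all-one column $T=\bOne$, and the identity to $T=I$. Put
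\[
\Phi\eqdef\{\bx F\mid \bx(T\otimes I_k)\neq\Zero\},\qquad
\Delta(X)\eqdef\mathrm{span}\{\br_e\mid e\in X\}.
\]
The code \emph{computes $f$ with rate $k$} if $\Zero\notin\Phi$. Its \emph{minimum distance} \cite{WXG23} is then
\[
d_{\min}(\cC,T,k)\eqdef\min\{|\rho|\mid \rho\subseteq\cE,\ \Phi\cap\Delta(\rho)\neq\varnothing\}.
\]

Field sizes are expressed in the terminology of \cite{Zha08,GFZ13}. An \emph{error pattern} is a subset of $\cE$. A pattern $\rho'$ \emph{dominates} $\rho$ if $\Delta(\rho)\subseteq\Delta(\rho')$ for all choices of the coefficients. Let $R(\delta)$ be the set of patterns of size $\delta$ that are dominated by no smaller pattern. This is the set denoted by $R(\delta)$ in \cite{WXG24}, and it has at most $\binom{|\cE|}{\delta}$ members.

\begin{lem}\label{lem:basic}
The following hold for every linear network code.
\begin{enumerate}
\item[(a)] If $C$ separates $X$, then $\Delta(X)\subseteq\Delta(C)$.
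\item[(b)] If $\rho\subseteq\cE$ and $|\rho|\leq\delta\leq|\In(\gamma)|$, then $\Delta(\rho)\subseteq\Delta(\rho')$ for some $\rho'\in R(\delta)$.
\end{enumerate}
\end{lem}
\begin{IEEEproof}
(a) By \eqref{eq:rec}, a link whose row is outside $\Delta(C)$ either enters $\gamma$ or is followed by another such link. If $X$ contained one, we would get a path from $X$ to $\gamma$ that misses $C$.

(b) The matrix $G$ has rank $|\In(\gamma)|$, so a basis of $\Delta(\rho)$ chosen among its rows extends to $\delta$ independent rows. These cannot lie in the span of fewer than $\delta$ rows, so their index set belongs to $R(\delta)$.
\end{IEEEproof}

We include a proof of the upper bound for completeness.

\begin{thm}[{\cite[Theorem~IV.2]{WXG23}}]\label{thm:singleton}
If $\cC$ computes $f$ with rate $k$, then
\[
d_{\min}(\cC,T,k)\leq |C|-k\cdot\Rank(T_{I_C})+1\qquad\text{for all }C\in\Lambda(\cN),
\]
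where $T_{I_C}$ consists of the rows of $T$ indexed by $I_C$.
\end{thm}
\begin{IEEEproof}
Choose $r=\Rank(T_{I_C})\geq1$ sources in $I_C$ whose rows in $T$ are independent. The vectors $\bx F$ with $\bx$ supported on these sources form a $kr$-dimensional space $U$, and $U\setminus\{\Zero\}\subseteq\Phi$. By Lemma~\ref{lem:basic}(a), $U\subseteq\Delta(C)$. Let $C'\subseteq C$ index a basis of $\Delta(C)$. Any $|C'|-kr+1$ of these basis vectors span a space that meets $U$ nontrivially.
\end{IEEEproof}

\section{Labeling the Links from the Sink}\label{sec:label}

The distance depends only on the linear relations among the rows $\br_e$. We therefore choose vectors first and read off the coefficients afterwards. Let $\K$ be a finite field. A \emph{labeling in $\K^n$} assigns to each $e\in\cE\cup M$ a vector $\bg_e\in V_{\head(e)}$, where
\[
V_\gamma\eqdef\K^n,\qquad V_v\eqdef\mathrm{span}\{\bg_d\mid d\in\Out(v)\}\quad\text{for }v\neq\gamma.
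\]
For a set of links $X$, we write $\spn{X}$ for the span of their labels.

\begin{lem}\label{lem:code}
Let $0\leq\delta\leq|\In(\gamma)|$. Suppose that a labeling in $\F_q^n$ satisfies
\begin{equation}\label{eq:good}
\sum_{e\in M}x_e\bg_e\notin\spn{\rho}\qquad\text{whenever }\rho\in R(\delta)\text{ and }\bx(T\otimes I_k)\neq\Zero.
\end{equation}
Then some linear network code $\cC$ over $\F_q$ computes $f$ with rate $k$ and has $d_{\min}(\cC,T,k)\geq\delta+1$.
\end{lem}
\begin{IEEEproof}
For $\head(e)\neq\gamma$, write $\bg_e=\sum_{d\in\Out(\head(e))}k_{e,d}\,\bg_d$, and let $\cC$ have these coefficients. Let $P$ be the matrix whose rows are the labels of $\In(\gamma)$. Then $\bg_e=\br_eP$ on $\In(\gamma)$, and hence on all links by \eqref{eq:rec}. Suppose that $\bx(T\otimes I_k)\neq\Zero$ and $\bx F\in\Delta(\rho)$ for a possibly empty pattern $\rho$ of size at most $\delta$. By Lemma~\ref{lem:basic}(b), we may take $\rho\in R(\delta)$. Multiplying by $P$ contradicts \eqref{eq:good}.
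\end{IEEEproof}

\begin{example}
Let $\sigma_1$ and $\sigma_2$ each have one link to $\gamma$ and one link to a relay, which has one link to $\gamma$. Take $k=\delta=1$. Label the two direct links with $(1,0,0)$ and $(0,1,0)$, the three links at the relay with $(0,0,1)$, and the two message links with $(1,0,1)$ and $(0,1,1)$. The message labels and any one other label form a basis, so \eqref{eq:good} holds for $T=I$. The resulting code delivers $(x_1,x_2,x_1+x_2)$ and has distance $2$.
\end{example}

All our choices of vectors rest on the following fact.
\begin{itemize}
\item[(U)] A finite-dimensional space over $\F_q$ is not the union of $q$ or fewer proper subspaces.
\end{itemize}
Indeed, in dimension $t\geq1$ such a union has at most $1+q(q^{t-1}-1)<q^t$ elements. The next lemma is the core of the proof.

\begin{lem}\label{lem:generic}
If $|\K|\geq2^{|\cE|+sk}$, then there is a labeling in $\K^n$ such that $\spn{X}=\K^n$ for every set $X$ with $\mincut(X,\gamma)\geq n$.
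\end{lem}
\begin{IEEEproof}
Label the links in order. Choose $\bg_e\in V_{\head(e)}$ outside every subspace that is spanned by a (possibly empty) set of earlier labels and does not contain $V_{\head(e)}$. This is possible by (U), applied over $\K$.

Suppose that $W=\spn{X}$ is a proper subspace of $\K^n$, and let
\[
C\eqdef\{e\in\cE\cup M\mid \bg_e\in W,\ V_{\head(e)}\not\subseteq W\}.
\]
On any path from $X$ to $\gamma$, the last link with its label in $W$ belongs to $C$, because it either enters $\gamma$ or is followed by a link labeled outside $W$. Thus $C$ separates $X$. For $e\in C$, the labels of the earlier links of $C$ span a subspace of $W$. This subspace does not contain $V_{\head(e)}$, so $\bg_e$ was chosen outside it. Hence the labels of $C$ are independent, and $\mincut(X,\gamma)\leq|C|\leq\dim W<n$.
\end{IEEEproof}

For sufficiently large $q$, Lemma~\ref{lem:generic} is all that the following sections need. To obtain explicit field sizes, we show that $\F_q$ is large enough when at most $q$ sets are required to span.

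\begin{lem}\label{lem:small}
Let $\cX$ be a family of at most $q$ sets of links, with $\mincut(X,\gamma)\geq n$ for each $X\in\cX$. Then there is a labeling in $\F_q^n$ such that $\spn{X}=\F_q^n$ for all $X\in\cX$.
\end{lem}
\begin{IEEEproof}
Lemma~\ref{lem:generic} gives a labeling in which every $X\in\cX$ spans, over a large extension $\K$ of $\F_q$ with $|\K|>q+1$. We move the labels into $\F_q^n$ in order, preserving this property. This suffices, since vectors of $\F_q^n$ have the same rank over $\F_q$ as over $\K$.

Let $e$ be the next link. The space $V=V_{\head(e)}$ is spanned by $V_0=V\cap\F_q^n$. Replace $\bg_e$ by a variable $\bv\in V$, and recompute the labels of the later links outside $\In(\gamma)$, keeping their coefficients $k_{d,d'}\in\K$ fixed. The result is a labeling in which, by induction, each link $d$ has label $\bg_d+c_d(\bv-\bg_e)$ for a scalar $c_d$ independent of $\bv$.

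For each $X\in\cX$, fix $n$ links of $X$ whose old labels form a basis. When the determinant of their new labels is expanded, all terms with two rows proportional to $\bv-\bg_e$ vanish. The determinant thus equals $a_X+\ell_X(\bv)$, with $\ell_X$ linear on $V$, and it is nonzero at $\bv=\bg_e$.

If $\ell_X\neq0$, its kernel meets $V_0$ in a proper $\F_q$-subspace. By (U), some $\bu\in V_0$ avoids all these kernels. Each $a_X+\lambda\ell_X(\bu)$ is then a nonzero polynomial in $\lambda$ with at most one root, so some $\lambda\in\K\setminus\{0\}$ is a root of none of them. With $\bv=\lambda\bu$, every $X\in\cX$ still spans. Finally, change the label of $e$ alone from $\lambda\bu$ to $\bu$. This alters no span, and completes the step.
\end{IEEEproof}

\section{Computing the Sum Function}\label{sec:sum}

For the sum, the sets required to span are $\Out(\sigma_1),\ldots,\Out(\sigma_s)$. Every vector is then available at every source, so all sources can use the same $k$ message labels. We choose these greedily, as in the Varshamov-type constructions of \cite{CY06,YYN11}.

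\begin{thm}\label{thm:sum}
Let $h=\min_{C\in\Lambda(\cN)}|C|$ and $1\leq k\leq h$. If $q\geq\max\{s,|R(h-k)|\}$, then some linear network code $\cC$ over $\F_q$ computes the sum with rate $k$ and has
\[
d_{\min}(\cC,\bOne,k)=h-k+1.
\]
\end{thm}
\begin{IEEEproof}
A set that separates $\Out(\sigma_i)$ contains a cut, so it has at least $h$ links. By Lemma~\ref{lem:small}, there is a labeling in $\F_q^h$ with $V_{\sigma_i}=\F_q^h$ for all $i$. Choose $\bw_1,\ldots,\bw_k\in\F_q^h$ in turn so that
\[
\bw_j\notin\spn{\rho}+\mathrm{span}\{\bw_1,\ldots,\bw_{j-1}\}\qquad\text{for all }\rho\in R(h-k).
\]
These subspaces have dimension less than $h$, so (U) applies. No nontrivial combination of the $\bw_j$ then lies in any of the spaces $\spn{\rho}$.

Relabel each message link $(i,j)$ with $\bw_j$. This is still a labeling, since $V_{\sigma_i}=\F_q^h$ and no $V_v$ depends on the message labels. Now
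\[
\sum_{e\in M}x_e\bg_e=\sum_{j=1}^k\Big(\sum_{i=1}^s x_{ij}\Big)\bw_j,
\]
so \eqref{eq:good} holds for $T=\bOne$ and $\delta=h-k$. As $\In(\gamma)$ is a cut, $\delta\leq|\In(\gamma)|$. Lemma~\ref{lem:code} and Theorem~\ref{thm:singleton} give the result.
\end{IEEEproof}

\section{Computing the Identity Function}\label{sec:id}

For the identity, each set required to span consists of the message links and one error pattern. The assumption $\delta\geq0$ below is no restriction, since otherwise Theorem~\ref{thm:singleton} shows that no code computes the identity with rate $k$.

\begin{thm}\label{thm:id}
Let $\delta=\min_{C\in\Lambda(\cN)}\{|C|-k|I_C|\}\geq0$. If $q\geq|R(\delta)|$, then some linear network code $\cC$ over $\F_q$ computes the identity with rate $k$ and has
\[
d_{\min}(\cC,I,k)=\delta+1.
\]
\end{thm}
\begin{IEEEproof}
Put $n=sk+\delta$. Let $\rho\in R(\delta)$, let $C$ separate $M\cup\rho$, and put $C_0=C\cap\cE$. We have
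\[
|C_0|\geq k|I_{C_0}|+\delta.
\]
If $I_{C_0}\neq\varnothing$, this follows from the definition of $\delta$. If $I_{C_0}=\varnothing$, it holds because $C_0$ separates $\rho$, and so dominates $\rho$ by Lemma~\ref{lem:basic}(a). In addition, $C$ must contain all $k$ message links of every source outside $I_{C_0}$. Hence $|C|\geq|C_0|+k(s-|I_{C_0}|)\geq n$.

By Lemma~\ref{lem:small}, there is a labeling in $\F_q^n$ in which $M\cup\rho$ spans for every $\rho\in R(\delta)$. Each of these sets has exactly $n$ links, so its labels form a basis. This gives \eqref{eq:good} for $T=I$. Again $\delta\leq|\In(\gamma)|$, and Lemma~\ref{lem:code} and Theorem~\ref{thm:singleton} give the result.
\end{IEEEproof}

\section{Consequences for Robust Computing Capacity}\label{sec:cap}

The \emph{robust computing capacity} $C(\cN,T,\tau)$ is the supremum of $k/m$ over all codes that compute $f$ $k$ times with $m$ symbols per link, despite errors on any $\tau$ links. The codes above have $m=1$ and give the following bounds.

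\begin{thm}
Let $\tau$ be a positive integer with $2\tau<h=\min_{C\in\Lambda(\cN)}|C|$. For all sufficiently large $q$,
\[
C(\cN,\bOne,\tau)\geq h-2\tau
\qquad\text{and}\qquad
C(\cN,I,\tau)\geq\min_{C\in\Lambda(\cN)}\left\lfloor\frac{|C|-2\tau}{|I_C|}\right\rfloor.
\]
\end{thm}
\begin{IEEEproof}
In either case, let $k$ be the right-hand side. We may assume $k\geq1$. Theorem~\ref{thm:sum} or Theorem~\ref{thm:id} gives a code of rate $k$ and distance at least $2\tau+1$. Suppose that $\bx F+\bz G=\bx'F+\bz'G$, where $\bz$ and $\bz'$ have weight at most $\tau$. Then $(\bx-\bx')F\in\Delta(\rho)$ for a pattern $\rho$ of size at most $2\tau$, which forces $(\bx-\bx')(T\otimes I_k)=\Zero$. The received vector therefore determines the $k$ values of $f$.
\end{IEEEproof}

\end{document}
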